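# Perfect-fluid cosmologies in an empty 5D Minkowski space, without homogeneity or isotropy

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the perfect-fluid universes that are hypersurfaces of $5D$ Minkowski space, with no assumption of symmetry. The conformally flat and the geodesic ones are known, while in the remaining, accelerating class only particular solutions have been available. We show that: (i) this class is equivalent to one parabolic flow of curves in two-dimensional de Sitter space, which for plane symmetry is the porous medium equation; (ii) a barotropic equation of state leaves only the Friedmann–Robertson–Walker (FRW) models, the constant-density models, and four explicit families; (iii) matter with a linear equation of state and a cosmological constant $\Lambda$ forces the universe to be FRW, unless the matter is stiff and $\Lambda=0$; (iv) without an equation of state there are everywhere regular, inhomogeneous universes with an arbitrary history of the central pressure, all self-similar at large distances. By (iii), homogeneity and isotropy can be deduced in the Riemann-flat cosmologies of Ponce de Leon, where they were postulated.

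PACS: 04.50.+h; 04.20.Cv; 04.20.Jb

*Keywords:* Space-Time-Matter theory; Embedding class one; Perfect fluids; Cosmological models; Self-similar symmetry.

## 1 Introduction

Among the origins that Zeldovich contemplated for the universe was its separation from a pre-existing empty Minkowski space [1]. Ponce de Leon gave this idea a concrete form [2]. Starting from self-similarity, homogeneity and isotropy, he obtained Ricci-flat $5D$ metrics containing one arbitrary function. They turn out to be Riemann-flat, and their $4D$ leaves are the spatially flat FRW models. He proposed the removal of homogeneity and isotropy as the next step. The anisotropic solutions that he found later are curved in $5D$, apart from isotropic or trivial cases [3].

This leaves open which other fluid universes fit into the empty space $\mathcal M_5$. In the language of exact solutions, one asks for the perfect fluids of embedding class one, reviewed in Chapter 37 of [4]. They are conformally flat or of Petrov type D. Stephani found the conformally flat ones [5] and the type D ones with geodesic flow [6]. Barnes showed that the others have spherical, plane or hyperbolic symmetry [7].

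For these accelerating fluids the problem becomes a nonlinear partial differential equation. The known solutions are the static one of Kohler and Chao [8] and families obtained from an ansatz or a Lie symmetry [9]–[11]. We know of no description of the general solution, no classification of the possible equations of state, and no global existence theorem. Our purpose is to supply these three things.

Section 2 derives the field equations. Section 3 reduces the accelerating class to a flow of curves (Theorem 1). Section 4 classifies the barotropic universes (Theorem 2), treats the matter used in [2] (Theorem 3), and constructs the regular universes (Theorem 4). Section 5 collects our conclusions, and the Appendix contains an algebraic step needed in Section 4.

## 2 Field equations

We use the signature $(-,+,+,+,+)$ and set $8\pi G=c=1$. The universe $\Sigma$ is a smooth timelike hypersurface of $\mathcal M_5$, with position vector $x$, metric $g$, unit normal $n$ and extrinsic curvature $K$, so that $dn=K\,dx$. Its Einstein tensor is required to be

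$$G_{\mu\nu}=(\rho+p)u_\mu u_\nu+p\,g_{\mu\nu},\qquad \rho+p\neq0. \tag{1}$$

Any cosmological constant is included in $\rho$ and $p$.

### 2.1 Relation to self-similar cosmologies in 5D

The metric studied in Section 4 of [2] is $-(2S_\xi/C_0)(dt^2-\xi^2dy^2)+S^2d\mathbf x^2$, with $\xi=t/y$ and an arbitrary $S(\xi)$. Since $dt^2-\xi^2dy^2=d\xi\,d(ty)$, the substitution

$$X^+=S,\qquad X^-=2ty/C_0+S|\mathbf x|^2,\qquad \mathbf X=S\mathbf x$$

turns it into $-dX^+dX^-+d\mathbf X^2$. Each leaf $y=$ constant is thus an FRW model in Robertson's embedding [12].

More generally, a leaf of any Riemann-flat cosmology is locally a hypersurface of $\mathcal M_5$. Conversely, where $\langle x,n\rangle\ne0$, the dilated copies $yx$ of a hypersurface give the flat metric

$$y^2g+y\,d\langle x,x\rangle\,dy+\langle x,x\rangle\,dy^2,$$

which has the homothety $y\partial_y$. The possible perfect-fluid leaves of self-similar Riemann-flat cosmologies are therefore the hypersurfaces satisfying (1).

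### 2.2 The two algebraic types

The Gauss equation gives $\mathrm{Ric}=(\mathrm{tr}K)K-K^2$, which commutes with $K$. By (1), $u$ spans a simple eigenspace of $\mathrm{Ric}$. Hence $Ku=k_0u$, and $K$ has real eigenvalues $k_1,k_2,k_3$ on $u^\perp$. Then

$$\rho=k_1k_2+k_2k_3+k_3k_1,\qquad p=-(k_0k_2+k_0k_3+k_2k_3),$$

and equality of the three pressures means $(k_1-k_2)(k_0+k_3)=0$, together with its permutations. This leaves two cases [4].

**Type O.** Here $k_1=k_2=k_3=C$, $\rho=3C^2$ and $\rho+p=2C(C-k_0)$. The Weyl tensor vanishes.

**Type D.** The eigenvalues are $(-C,k,C,C)$ with $k\neq\pm C$ and $C\ne0$. We orient $n$ so that $C>0$. Then

$$p=C^2,\qquad \rho=C^2+2Ck,\qquad q\equiv\frac{\rho-3p}{\rho+p}=\frac{k-C}{k+C}\neq0,1. \tag{2}$$

The type D points form an open set. On it, $e$ denotes the unit eigenvector for $k$, and $E$ the eigenplane for $C$.

### 2.3 Rotational symmetry in type D

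We need a version of Barnes's theorem that also covers geodesic barotropic fluids. We derive it by lifting the curvature spheres to a higher-dimensional space, as is customary in Laguerre geometry [13].

For $Y,Y'\in E$, the Codazzi equation reads $Y(C)Y'-Y'(C)Y+(C-K)[Y,Y']=0$. So $E$ is integrable and $C$ is constant on its leaves. By Euler's equation, the fluid accelerates exactly where $e(C)\neq0$.

Put $R=1/C$ and $z=x-Rn$. In $\mathcal M_5\oplus\mathbb R$, with the last direction timelike, define $Z=(z,R)$, $N=(n,-1)$ and $\iota=(0,1)$. Then

$$dZ=\big((1-RK)dx,\,0\big)-N\,dR,\qquad \langle N,N\rangle=0,\qquad \langle N,\iota\rangle=1.$$

Thus $Z$ is constant on the leaves of $E$. It defines a surface with Lorentzian metric $\hat g=\langle(1-RK)\,\cdot\,,(1-RK)\,\cdot\,\rangle$, whose normal spaces are four-dimensional and Lorentzian. As $x$ moves along a leaf, the rays through $N$ fill an open part of the normal null cone.

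The second fundamental form $\mathrm{II}$ of $Z$ satisfies $\langle \mathrm{II},N\rangle=-\langle K\,\cdot\,,(1-RK)\,\cdot\,\rangle$. For a normal vector $\zeta$, let

$$b_\zeta=\langle \mathrm{II},\zeta\rangle-\tfrac12C\langle\iota,\zeta\rangle\,\hat g .$$

We find $b_N(u,\cdot)=0$ and $b_N(e,e)=-\frac12(1-Rk)(k+C)\neq0$.

The quadratic form $\det b_\zeta$ vanishes on an open part of the null cone, so it is a multiple of $\langle\zeta,\zeta\rangle$. It is also degenerate, because $\zeta\mapsto b_\zeta$ maps four dimensions into three. Hence $\det b_\zeta\equiv0$. The determinant has signature $(1,2)$ on symmetric $2\times2$ matrices, so all the $b_\zeta$ are proportional and have the same kernel.

Choose orthogonal coordinates $(t,s)$ on $Z$ with $\partial_t$ along this kernel. Then $\partial_t$ and $\partial_s$ correspond to $u$ and $e$ at every point of a leaf. The form $\mathrm{II}$ is diagonal, with principal normals $\eta_0,\eta_1$ satisfying

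$$\eta_0=\tfrac12C\,\iota^\perp\neq0,\qquad \langle\eta_1,N\rangle=\frac{2k}{k-C}\,\langle\eta_0,N\rangle. \tag{3}$$

Two facts follow.

*The pressure is not constant on any open set.* If it were, $\iota$ would be a constant normal vector, so $\langle\eta_0,\iota\rangle=0$. But (3) would give $\langle\eta_0,\iota\rangle=-C/2$.

*If $e(C)\neq0$, or if $k$ is constant on the leaves of $E$, then $\eta_1$ is parallel to $\eta_0$.* In the second case this follows from (3), since the vectors $N$ span the normal space. In the first case, write $\hat g_{tt}=-\hat a^2$. The Codazzi equation of $Z$ is $\nabla_s^\perp\eta_0=(\ln\hat a)_s(\eta_1-\eta_0)$, while the constancy of $\iota$ gives $\nabla^\perp_s\iota^\perp=R_s\eta_1$. Together they give

$$(\ln \hat aC)_s\,\eta_0=(\ln \hat aC^{1/2})_s\,\eta_1 .$$

The two coefficients differ when $C_s\ne0$, and $\eta_0\neq0$, so the claim follows.

When $\eta_1\parallel\eta_0$, the three-space spanned by $\iota$ and the tangent plane of $Z$ is constant. So $z$ ranges over an open part of a fixed plane $\Pi\subset\mathcal M_5$, and $T\Pi\oplus\mathbb Rn=\mathrm{span}(u,e,n)$.

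The Killing vectors of $\mathcal M_5$ that vanish on $\Pi$ take the values $\Omega(x-z)=R\,\Omega n$, with $\Omega$ skew and $\Omega(T\Pi)=0$. These values span $(T\Pi)^\perp\cap n^\perp=E$. Thus $\Sigma$ is locally a rotation hypersurface with axis $\Pi$.

It is generated by a timelike *profile surface* in a three-dimensional Minkowski space $V\supset\Pi$. Take the origin in $\Pi$ and write $\Pi=\{x\in V:\langle x,a\rangle=0\}$, with $\langle a,a\rangle=\nu\in\{1,0,-1\}$. Then

$$g=g_{\rm profile}+r^2d\Omega_\nu^2,\qquad r=\langle x,a\rangle>0,\qquad C=w/r,\qquad w=\langle n,a\rangle,$$

where $d\Omega^2_\nu$ has constant curvature $\nu$. Only one field equation remains: **the timelike principal curvature of the profile equals $-w/r$.**

## 3 Integrating the field equations

Set $j=\langle u,a\rangle$, $\varepsilon=\langle e,a\rangle$ and $f=rw=Cr^2$. From $dn=K\,dx$,

$$u(f)=0,\qquad e(f)=(C+k)r\varepsilon,\qquad e(C)=(k-C)\varepsilon/r. \tag{4}$$

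The fluid accelerates exactly where $\varepsilon\neq0$, and there we choose $e$ so that $\varepsilon>0$. The function $\tau=\ln f$ then labels the world lines of the profile. Put $P=w/\varepsilon$ and $J=j/\varepsilon$. The one-form $dn+C\,dx$ vanishes on $u$ and equals $(C+k)e$ on $e$. Therefore

$$dx=\frac{Pe\,d\tau-dn}{C},\qquad C=w^2e^{-\tau}. \tag{5}$$

Along each world line, $n$ traces a timelike curve in the de Sitter surface $dS_2=\{\langle n,n\rangle=1\}\subset V$. Let a prime denote the derivative with respect to its arclength $\ell$, and let $\kappa$ be its geodesic curvature:

$$n'=u,\qquad u'=n+\kappa e,\qquad e'=\kappa u.$$

Write $q=P\kappa$; we will see that this agrees with (2). Taking components along $a$, and using $w^2-j^2+\varepsilon^2=\nu$, gives

$$P'=J(1-q),\qquad PJ'=P^2+q(1-J^2),\qquad P^2-J^2+1=\nu/\varepsilon^2. \tag{6}$$

Now take any family of timelike curves in $dS_2$ with $w,\varepsilon>0$, parametrized so that $n_\tau=ve$. With $R=1/C$, the right side of (5) is closed if and only if

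$$-R_\tau u+R'v\,e=(RP)'e+RP\kappa\,u.$$

We have $R'/R=-2J/P$ and $R_\tau/R=1-2v/P$. So the $u$ component says $v=\frac12P(1+q)$, and the $e$ component then reduces to the first identity in (6). The integrability condition is thus the single equation

$$\boxed{\;n_\tau=\tfrac12\left(P+P^2\kappa\right)e\;} \tag{7}$$

Conversely, given a solution of (7), integrate (5). Since $d\langle x,a\rangle=d(e^\tau/w)$, we can choose the constant of integration so that $r=e^\tau/w$. Then $w/r=C$ and

$$x'=-\frac uC,\qquad x_\tau=\frac{P(1-q)}{2C}\,e. \tag{8}$$

Where $q\neq1$, this is a timelike surface with normal $n$ and principal curvatures $-C$ and $k=C(1+q)/(1-q)$. It satisfies the field equation. We have proved the following.

**Theorem 1.** *On a dense open subset, a hypersurface of $\mathcal M_5$ satisfying (1) is locally conformally flat, or of type D and geodesic, or of type D and accelerating. The accelerating ones are exactly the rotation hypersurfaces obtained through (5) from solutions of (7) with $w,\varepsilon>0$ and $q\neq0,1$. Their matter content is*

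$$p=w^4e^{-2\tau},\qquad \rho=p\,\frac{3+q}{1-q}. \tag{9}$$

The first two classes are those listed in [5], [6]. Equation (7) is strictly parabolic, so any short smooth arc satisfying the inequalities can serve as an initial curve for increasing $\tau$. The general solution therefore contains an arbitrary function of one variable. The diffusion acts along the world lines, while the evolution parameter $\tau$ is a spatial coordinate.

### 3.1 The flow in coordinates

**Spherical symmetry, $\nu=1$.** Use coordinates $(T,X,r)$ in $V$. Where $w<1$, write $n=(\sinh\theta,\cosh\theta,\sinh\chi)/\cosh\chi$, and put $H=\sinh\chi\cosh\chi$. For a curve $\chi(\theta)$,

$$J=\chi_\theta,\qquad P=\sqrt{1-J^2}\,\sinh\chi,\qquad d\ell=\frac{\sqrt{1-J^2}}{\cosh\chi}\,d\theta,\qquad v=\frac{\chi_\tau}{\sqrt{1-J^2}\,\cosh\chi}.$$

Equations (6) and (7) become

$$q=\frac{H\chi_{\theta\theta}}{1-\chi_\theta^2}-\sinh^2\chi,\qquad 2\chi_\tau=H^2\chi_{\theta\theta}+H(1-\chi_\theta^2)(1-\sinh^2\chi). \tag{10}$$

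**Plane symmetry, $\nu=0$.** With $h=1/w$, the metric of $dS_2$ is $(d\theta^2-dh^2)/h^2$. For a curve $h(\theta)$ we find $P^2=h_\theta^2-1$, $q=1+hh_{\theta\theta}/P^2$ and $v=h_\tau/(hP)$. So (7) reads $h_\tau=\frac16(h^3)_{\theta\theta}-h$. In terms of $r=e^\tau h$ and $s=-e^{-2\tau}/12$, this is the porous medium equation

$$r_s=(r^3)_{\theta\theta}.$$

### 3.2 Evolution of the invariants

Under $n_\tau=ve$ one has $[\partial_\tau,\partial_\ell]=-\kappa v\,\partial_\ell$. Hence

$$u_\tau=v'e,\qquad e_\tau=v'u-vn,\qquad \kappa_\tau=v''-(1+\kappa^2)v.$$

For the flow (7), equation (6) gives $v'=\frac12Pq'+\frac12J(1-q^2)$, and

$$P_\tau=v(1+P^2)-PJv',\qquad J_\tau=v'(1-J^2)+vPJ. \tag{11}$$

It follows that $q_\tau=Pv''-qJv'+v(1-q)(\kappa-P)$. Substituting for $v$ and using (6) again,

$$q_\tau=\tfrac12P^2q''+\tfrac12PJ(1-4q)\,q'+q(1-q^2)(1-J^2). \tag{12}$$

## 4 Interpretation in 4D

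### 4.1 Universes with a barotropic equation of state

Suppose that $d\rho\wedge dp=0$. Whenever an argument depends on whether some function vanishes, we pass to an open subset where it vanishes identically or nowhere. The conclusions then hold on a dense open subset of $\Sigma$.

In type O, the Codazzi equations give $Y(C)=0$ and $(k_0-C)\nabla_Yu=u(C)Y$ for all $Y\perp u$. If $p$ is a function of $\rho=3C^2$, it has no spatial gradient. The flow is then geodesic, irrotational and shear-free, with expansion depending on time only. By the Gauss equation the orthogonal slices have constant curvature, so the metric is FRW. The only other possibility is constant $\rho$, which gives the generalized Schwarzschild interiors of [5].

In type D we may assume $dC\neq0$, by Section 2.3. Then $k=k(C)$ is constant on the leaves of $E$, so $\Sigma$ is a rotation hypersurface.

**Geodesic solutions, $\varepsilon\equiv0$.** By (4), $f$ is constant and $r=r(t)$, where $t$ is proper time. The profile metric is $-dt^2+b^2ds^2$, and $r_t^2=w^2-\nu$.

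Differentiating $\langle e,a\rangle=0$ along $e$ gives $Ck=r_tb_t/(rb)$. The Gauss equation of the profile is $b_{tt}/b=-Ck$. Hence $(rb_t)_t=0$. Since $k$ depends only on $t$, a rescaling of $s$ makes $b=b(t)$. We obtain

$$g=-dt^2+b^2ds^2+r^2d\Omega_\nu^2,\qquad r_t^2=\frac{f^2}{r^2}-\nu,\qquad b=b_0+b_1\!\int\!\frac{dt}{r}. \tag{13}$$

Conversely, with $C=f/r^2$ and $k=b_1r_t/(fb)$, this metric satisfies the Gauss equations. It also satisfies the Codazzi equations, which are $C_t=-2Cr_t/r$ and $k_t=-(C+k)b_t/b$.

**Static solutions, $\varepsilon>0$ and $J\equiv0$.** By (6), $\nu=1$ and $q=-w^2/(1-w^2)$. Equation (7) gives $(w^2)_\tau=w^2(1-2w^2)/(1-w^2)$. Its solutions are $w^2=r^2/(\alpha+2r^2)$ with $\alpha$ constant. Then (8) and (9) yield the Kohler–Chao metrics

$$g=-(\alpha+r^2)dt^2+\frac{\alpha+2r^2}{\alpha+r^2}dr^2+r^2d\Omega_1^2,\qquad p=\frac1{\alpha+2r^2},\qquad \rho=p+2\alpha p^2. \tag{14}$$

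In the remaining cases $\varepsilon>0$ and $J\neq0$. Put $c=\ln C$, $A=P^2$ and $B=J^2$. The equation of state is a relation $q=q(c)$, and a dot will denote $d/dc$. From (5) and (7), $c'=2J/P$ and $c_\tau=q$. Substitution in (12) gives

$$\dot q\,A+\left[2\ddot q-4q\dot q-q(1-q^2)\right]B+q(1-q^2)=0. \tag{15}$$

We use $(c,\tau)$ as coordinates. The corresponding partial derivatives are $\partial_c=(P/2J)\partial_\ell$ and $\Delta=\partial_\tau-q\,\partial_c$. With $M=2\dot q+1-q^2$ we have $v'=JM/2$, and (6) and (11) become

$$\partial_cA=(1-q)A,\qquad \partial_cB=A+q(1-B), \tag{16}$$

$$\begin{aligned}\Delta A&=A\left[1+q^2+(1+q)A-MB\right],\\ \Delta B&=B\left[M(1-B)+(1+q)A\right]-q\left[A+q(1-B)\right].\end{aligned} \tag{17}$$

**Solutions with constant $q$.** Equation (15) reads $q(1-q^2)(1-B)=0$. The case $B\equiv1$ contradicts (16), so $q=-1$ and $\rho=p$.

The curve $n(\ell)$ then does not move, and $m=w\varepsilon$ is constant because $(w\varepsilon)'=j\varepsilon(1+q)$. Equation (5) integrates to the cone $x=se$, with $s=e^\tau/m$. Put $dt=\kappa\,d\ell$ and $F=\varepsilon^2$. Then $F_{tt}=4F-2\nu$ and $F_t^2=4(F^2-\nu F+m^2)$, so

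$$g=ds^2+s^2\left(-dt^2+F\,d\Omega_\nu^2\right),\qquad F=\frac\nu2+a_+e^{2t}+a_-e^{-2t},\qquad \rho=p=\frac{m^2}{s^2F^2}, \tag{18}$$

where $m^2=\nu^2/4-4a_+a_->0$. These are self-similar stiff fluids of the kind discussed in [14].

**Solutions with $\dot q\neq0$.** The Appendix shows that (15)–(17) force $\Delta B=0$. By (15), both $A$ and $B$ then depend on $c$ alone.

If $\nu\neq0$, the last identity in (6) makes $\varepsilon$, and hence $w$, a function of $c$. This contradicts $w^2=e^{c+\tau}$. So $\nu=0$ and $B=1+A$. Now (16) and $\Delta A=0$ give

$$\dot A=(1-q)A,\qquad \dot q=\frac{q\,[\,2q+(1+q)A\,]}{2(1+A)}. \tag{19}$$

This system has the first integral $qAe^{-c}/\sqrt{1+A}$. By (8), the metric is

$$g=\frac{A}{4e^{2c}}\left[-\frac{(dc-q\,d\tau)^2}{1+A}+(1-q)^2d\tau^2\right]+e^{\tau-c}d\Omega_0^2. \tag{20}$$

Translations of $\tau$, combined with rescalings of the planes, are isometries. The hypersurfaces $c=$ constant are therefore homogeneous of Bianchi type V, and the fluid is tilted with respect to them. An ordinary differential equation for hypersurfaces with such a symmetry appears among the Lie reductions of [11].

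Every solution of (19) with $A>0$ and $q\neq0,1$ does occur. To see this, let $\Omega$ be a boost generator of $V$ with $\Omega a=-a/2$. Solve the ordinary differential equation $\langle\Omega n,e\rangle=\frac12P(1+P\kappa)$ for a curve $n(\ell)$.

The map $e^{\tau\Omega}$ multiplies $w$, $j$ and $\varepsilon$ by $e^{\tau/2}$. Hence the curves $e^{\tau\Omega}n$ solve (7) up to parametrization, with $c$, $A$ and $q$ depending only on $\ell$. They therefore obey (19). The initial point and direction of the curve fix $c$ and $A$ at will. Adding to $\Omega$ a null rotation about $a$ changes $\langle\Omega n,e\rangle$ by an arbitrary multiple of $j\neq0$, and this fixes $q$ at will.

**Theorem 2.** *Let a hypersurface of $\mathcal M_5$ satisfy (1) and $d\rho\wedge dp=0$. On a dense open subset it is locally an FRW model, a conformally flat model of constant density, or one of the metrics (13), (14), (18), (20). Each of these four families occurs.*

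In particular, every barotropic type D universe of class one has a four-dimensional group of isometries or homotheties.

### 4.2 Universes filled with ordinary matter and a cosmological constant

The matter of Section 4.3 of [2] is a fluid with a constant ratio $\gamma$ of pressure to density, plus a cosmological constant. For the total quantities this means

$$p=\gamma\rho-(1+\gamma)\Lambda. \tag{21}$$

By (1), $\gamma\neq-1$. Suppose that there is a type D region. Since $p$ cannot be constant there, $\gamma\neq0$, and $\rho$ is an affine function of $p$. We test the four families.

For (14), an affine relation requires $\alpha=0$, that is, $\rho=p$. The family (18) has $\rho=p$.

For (13), equation (2) gives $k=c_1C+c_2/C$ with constants $c_1,c_2$. The Codazzi equations give

$$2C\left(C-\frac\nu f\right)\frac{dk}{dC}=k(C+k).$$

The coefficient of $C^{-2}$ gives $c_2=0$. That of $C^2$ then gives $c_1=0$ or $c_1=1$. The second value means $k=C$, which is not of type D. So $k=0$ and $\rho=p$.

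For (20), we have $1/(1-q)=(\rho+p)/4p=c_3+c_4e^{-2c}$, so that

$$\dot q=-2(1-q)\left[1-c_3(1-q)\right].$$

In terms of $\omega=1/(1+A)$, the system (19) is

$$\dot\omega=-(1-q)\,\omega(1-\omega),\qquad 2\dot q=q\left[1+q-(1-q)\omega\right].$$

Comparing the two expressions for $\dot q$ gives

$$\omega=\frac{1+q}{1-q}+\frac{4\left[1-c_3(1-q)\right]}{q}.$$

Since $\dot\omega\ne0$, $q$ is not constant. The equation for $\dot\omega$ then becomes an identity between rational functions of $q$:

$$2\left[1-c_3(1-q)\right]\frac{d\omega}{dq}=\omega(1-\omega).$$

As $q\to1$, its left side behaves like $4/(1-q)^2$ and its right side like $-4/(1-q)^2$. This family is therefore excluded.

So a type D point requires $\gamma=1$ and $\Lambda=0$. In every other case $\Sigma$ is of type O throughout, and the argument at the beginning of Section 4.1 applies at each point.

**Theorem 3.** *A hypersurface of $\mathcal M_5$ satisfying (1) and (21) is everywhere locally FRW, unless $\gamma=1$ and $\Lambda=0$. The exception is necessary. The type D solutions in that case are, on a dense open subset, the cones (18) and the cylinders (13) with $b_1=0$.*

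Reference [11] reports $p=2\pi\rho/(1+2\pi)$ for one of its solutions. Substituting that solution in Eq. (18) of [11] gives $\rho=3p$, the conformally flat case, so there is no conflict.

### 4.3 Regular inhomogeneous universes

We now drop the equation of state and prescribe the pressure at a regular centre. Let $p_c(t)$ be any smooth function on $\mathbb R$ with bounded derivatives of all orders and

$$0<p_-\le p_c\le p_+ .$$

Define $\theta$ by $d\theta=\sqrt{p_c}\,dt$. In terms of $f=e^\tau$ and $U=\sinh^2\chi/f$, the flow (10) becomes

$$U_f=\tfrac12U(1+fU)\,U_{\theta\theta}-\tfrac14(2+fU)\,U_\theta^2-fU^3,\qquad U(\theta,0)=\sqrt{p_c}. \tag{22}$$

This Cauchy problem is regular at the centre $f=0$. We use three standard tools for uniformly parabolic equations [15]: short-time existence for smooth data with bounded derivatives, the maximum principle for bounded solutions, and the Schauder estimates.

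**Existence for all $f$.** On a maximal interval $[0,f_1)$ there is a unique positive smooth solution for which $U$, $1/U$ and all derivatives of $U$ are bounded on compact subintervals, uniformly in $\theta$. Comparison with the solutions independent of $\theta$ gives

$$(p_-^{-1}+f^2)^{-1/2}\le U\le(p_+^{-1}+f^2)^{-1/2}. \tag{23}$$

As $f\to0$ we have $J=O(\sqrt f)$ and $q=O(f)$, uniformly in $\theta$. So $|J|,|q|\le\frac12$ for $0<f\le f_0$, with $f_0$ small.

Differentiating (10) with respect to $\theta$ gives a parabolic equation for $J$ whose undifferentiated term contains the factor $1-J^2$. Hence $1\pm J$ satisfy linear homogeneous parabolic equations. Their coefficients are bounded on compact subintervals of $[f_0,f_1)$, so $\sup|J|<1$ on each such subinterval. The curves thus remain timelike, and (12) applies.

In the coordinates $(\theta,\tau)$, equation (12) only acquires a bounded drift term. Its undifferentiated term contains the factor $1-q^2$, so the same argument applies to $1\pm q$. Altogether,

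$$|J|<1,\qquad |q|<1. \tag{24}$$

By (10), this implies $|\chi_{\theta\theta}|\le\cosh^2\chi/H$. If $f_1$ were finite, then $U$, $1/U$, $U_\theta$, $U_{\theta\theta}$ and $U_f$ would be bounded on $[f_0,f_1)$. The coefficients of (22) would be uniformly Hölder continuous. The Schauder estimates would then bound all derivatives, and the solution would extend beyond $f_1$. Therefore $f_1=\infty$.

**The hypersurface.** By (24), integrating (5) gives an immersed timelike profile for all $f>0$. We have

$$C=\frac U{1+fU},\qquad r^2=\frac{f(1+fU)}U.$$

The $(T,X)$ components of $n$ and of $Pe\,d\tau$ are, respectively,

$$\frac{(\sinh\theta,\cosh\theta)}{\sqrt{1+fU}},\qquad \frac{\frac12U_\theta(\cosh\theta,\sinh\theta)-U(\sinh\theta,\cosh\theta)}{\sqrt{1+fU}}\,df .$$

So $T$, $X$ and $r^2$ are smooth functions of $(\theta,f)$ up to $f=0$.

Consider the map $(\theta,f)\mapsto(T,r^2)$ of the closed half-plane to itself. It sends boundary to boundary and interior to interior. For $f>0$ it is a local diffeomorphism, because the $X$ component of $n$ never vanishes. At $f=0$ its Jacobian is $-\cosh\theta/U^2\neq0$.

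The map is also proper. Indeed $r=f/w\ge f$, and by (23) and (24),

$$|T_\theta|=\frac{\cosh\theta-J\tanh\chi\,\sinh\theta}{C\cosh\chi}$$

has a positive lower bound. Hence the map is a covering, and so a diffeomorphism. The rotation hypersurface is therefore a smooth graph $X=\Phi(T,|\mathbf X|^2)$ over all of $\mathbb R^{1,3}$.

On the central world line, $q=0$ and $C=\sqrt{p_c}$, and the element of proper time is $d\theta/C=dt$. After reflecting $T$, the parameter $t$ increases towards the future. Equations (9) and (24) give $0<p<\rho$ everywhere.

The graph is closed in $\mathcal M_5$. A causal curve in it along which $T$ stays bounded therefore has an endpoint in it. So the level sets of $T$ are Cauchy surfaces.

**Behaviour at large distances.** Let $\sinh\chi_*=1$. By (23), $\chi-\chi_*=O(f^{-2})$ uniformly in $\theta$. For large $\tau$, equation (10) can be read as a linear homogeneous equation for $\chi-\chi_*$. By (24) it is uniformly parabolic, with uniformly Hölder coefficients.

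The interior Schauder estimates then give $\chi_\theta,\chi_{\theta\theta}=O(f^{-2})$. Thus $q=-1+O(f^{-2})$ and $w^2=\frac12+O(f^{-2})$. Since $f=rw$ and $p=w^2/r^2$, we arrive at the following result.

**Theorem 4.** *For every $p_c$ as above, $\mathcal M_5$ contains a smooth, spherically symmetric, globally hyperbolic perfect-fluid hypersurface that is a graph over all of $\mathbb R^{1,3}$. It satisfies $0<p<\rho$, and its central pressure at proper time $t$ is $p_c(t)$. It is of type D for large $r$, and, uniformly in time,*

$$\rho=\frac1{2r^2}+O(r^{-4}),\qquad p=\frac1{2r^2}+O(r^{-4}).$$

A constant $p_c$ gives the Kohler–Chao solution with $\alpha=1/p_c$. Any other choice gives a time-dependent universe. The limiting profile is always that of the self-similar cone (18) with $\nu=1$ and $a_\pm=0$.

## 5 Concluding remarks

The Riemann-flat cosmologies of [2] have spatially flat FRW leaves by construction. We have considered all perfect-fluid leaves. The class left unsolved by [5]–[7] is governed by the parabolic flow (7), and it contains globally regular universes that depend on an arbitrary function.

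An equation of state removes almost all of this freedom. The individual barotropic families have antecedents in [6], [8], [11], [14]; the content of Theorem 2 is that there are no others. For a linear equation of state with a cosmological constant, stiff matter with $\Lambda=0$ is the only alternative to FRW. In Zeldovich's scenario with one extra dimension, the cosmological principle thus follows from the flatness of the bulk and the matter content.

Our results have three limits. We reduce the general accelerating solution to (7), but do not write it in closed form. We make no claim about the geodesic completeness of the universes of Theorem 4. Finally, we assume a flat bulk, so curved Ricci-flat spaces such as those of [3] are not covered. De Sitter and anti-de Sitter bulks would be the natural cases to examine next.

## Appendix: Proof that $\Delta B=0$ when $\dot q\neq0$

Suppose that $\dot q\neq0$ and $\Delta B\neq0$ on an open set. Shrink it so that $q^2\neq1$. Equation (15) takes the form $A=\lambda B+\mu$, where

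$$\mu=-\frac{q(1-q^2)}{\dot q}\neq0,\qquad \lambda=-\frac{2\ddot q}{\dot q}+4q-\mu$$

are functions of $c$. Eliminating the derivatives of $q$ gives

$$\mu M=(1-q^2)(\mu-2q),\qquad \lambda\mu=2(1-3q^2+\dot\mu)+4q\mu-\mu^2. \tag{A-1}$$

Since $\Delta B\ne0$, the functions $c$ and $B$ are independent. We may therefore compare powers of $B$ in any consequence of $A=\lambda B+\mu$.

Apply $\partial_c$ and use (16). The term free of $B$ gives $\dot\mu=(1-q)\mu-\lambda(q+\mu)$. Then (A-1) yields

$$\lambda(3\mu+2q)=2-6q^2+2(1+q)\mu-\mu^2. \tag{A-2}$$

Next apply $\Delta$ and use (17). The terms of degree $0$ and $1$ in $B$ give

$$\mu\left[1+q^2+(1+q)\mu\right]+\lambda q(q+\mu)=0, \tag{A-3}$$

$$\lambda\mu\left[1+q\lambda+(1+q)\mu\right]=(1-q^2)(\mu-2q)(\lambda+\mu). \tag{A-4}$$

Let $Q\subset\mathbb C$ be the set of $q$ for which (A-2)–(A-4) have a complex solution $(\lambda,\mu)$. It is the projection of an algebraic set, so by Chevalley's theorem it is finite or has finite complement. It contains an interval, because $\dot q\neq0$. Hence it contains a sequence tending to $1$.

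Along this sequence the solutions are bounded. Eliminating $\lambda$ between (A-2) and (A-3) gives a cubic for $\mu$ with leading coefficient $3+2q$, which bounds $\mu$. The coefficients of $\lambda$ in those two equations are $3\mu+2q$ and $q(q+\mu)$. They cannot both be small near $q=1$, which bounds $\lambda$.

A subsequence therefore converges to a solution with $q=1$:

$$\lambda(3\mu+2)=-(\mu-2)^2,\qquad (1+\mu)(\lambda+2\mu)=0,\qquad \lambda\mu(1+\lambda+2\mu)=0.$$

If $\lambda=-2\mu$, the third equation gives $\lambda=\mu=0$, which violates the first. If $\mu=-1$, the first gives $\lambda=9$, which violates the third. This contradiction proves that $\Delta B=0$.
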